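\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\C{\mathbb{C}} \def\F{\mathbb{F}}
\def\BB{\mathcal{B}} \def\a{\alpha} \def\g{\gamma}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ind}{Ind}

\begin{document}

\title{Taut sutured manifolds and representations of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that discs cut a taut sutured manifold into pieces. We show that its tautness is certified by a unitary representation whose dimension depends on the pieces that occur, but not on their number or on the way they are glued. For a handlebody cut into balls by discs that meet the sutures at most $2m$ times each, dimension $m-1$ suffices in every genus.
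\end{abstract}

\maketitle

\section{Introduction}

A sutured manifold $(M,\g)$ is a compact oriented $3$-manifold whose boundary is divided by annuli $\g$ into two surfaces $R_-$ and $R_+$. It is \emph{balanced} if $\chi(R_-)=\chi(R_+)$, and it is \emph{taut} if $M$ is irreducible and $R_\pm$ realize the Thurston norm of their homology class. Friedl and Kim \cite{FK13} proved that, apart from the ball and the solid torus, an irreducible balanced sutured manifold is taut exactly when $H_1^\a(M,R_-;\C^k)=0$ for some $\a\colon\pi_1(M)\to U(k)$. We say that such an $\a$ \emph{certifies} $(M,\g)$.

Their proof gives no control over $k$. Agol and Dunfield \cite{AD15} explained the interest of a uniform bound and conjectured that representations to $\mathrm{SL}(2,\C)$ suffice. They proved this for books of $I$-bundles and for certain handlebodies of genus two. Nichols \cite[Question~1.3]{Ni18} asked which features of $(M,\g)$ govern the complexity of a certifying representation. She showed that already for handlebodies $k=1$ does not suffice.

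In this paper we show that along compressing discs the dimension is governed by local data. A \emph{disc system of weight at most $m$} is a non-empty finite set of disjoint properly embedded discs, each of which meets the sutures in at least $2$ and at most $2m$ points. The pieces into which these discs cut $M$, marked by the traces of $R_-$ and of the discs, are called \emph{blocks}. Precise definitions are in Section~\ref{section:blocks}. Our main result is the following.

\begin{theorem}\label{mainthm}
Given $m\geq 2$ and a finite set $\BB$ of blocks, there exists a $k$ with the following property. Let $(M,\g)$ be an irreducible balanced sutured manifold other than $S^1\times D^2$ and $D^3$. Suppose that it has a disc system of weight at most $m$ each of whose blocks is a ball or belongs to $\BB$. Then $(M,\g)$ is taut if and only if $H_1^\a(M,R_-;\C^k)=0$ for some $\a\colon\pi_1(M)\to U(k)$.
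\end{theorem}

The number of blocks, the pattern in which they are glued and the genus of $R_\pm$ are all unrestricted. When every block is a ball the bound is explicit.

\begin{theorem}\label{handlebodythm}
Let $(M,\g)$ be a taut balanced sutured handlebody of genus at least two which is cut into balls by a disc system of weight at most $m$, where $m\geq 2$. Then for every $k\geq m-1$ there is a representation $\a\colon\pi_1(M)\to U(k)$ that certifies $(M,\g)$.
\end{theorem}

The `if' direction of Theorem~\ref{mainthm} is due to Friedl and Kim. As far as we know, the `only if' direction and Theorem~\ref{handlebodythm} are new. They fall short of a bound for all sutured manifolds: we do not remove the dependence on $m$ and $\BB$, and we obtain no uniform bound for manifolds with incompressible boundary.

The obstacle to a local bound is that tautness is a global condition. The blocks carry no sutured structure that could be certified separately, and an approximation with a small error in each block is of no use when there are many blocks. We deal with this in two steps. First, gluing along discs is a linear problem in freely chosen matrices. The recent theorem of Iwamasa \cite{Iw26} on matrix spaces spanned by matrices of small rank reduces it to a family of questions about single blocks, indexed by rational subspaces. This step already gives Theorem~\ref{handlebodythm}. Second, we construct for each block one rational representation which answers all of these questions with no error. This is Proposition~\ref{prop:optimal}, and it is the main new ingredient.

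Section~\ref{section:def} contains the definitions and the cohomological set-up. We prove Theorem~\ref{handlebodythm} in Section~\ref{section:gluing} and Theorem~\ref{mainthm} in Section~\ref{section:main}.

\subsection*{Conventions and notations.}
All $3$-manifolds are compact, connected and oriented. Representations are finite-dimensional and defined over a field of characteristic zero, and we identify them with local systems. The \emph{nullity} of a linear map is the dimension of its kernel. Numbered references to \cite{FK13}, \cite{AD15}, \cite{He18} and \cite{Ni18} are to the arXiv versions.

\section{Definitions}\label{section:def}

\subsection{Sutured manifolds}
We use the definitions of \cite[Section~2.2]{FK13}, which go back to Gabai \cite{Ga83}. Thus $\partial M=-R_-\cup\g\cup R_+$, where $\g$ is a union of annuli whose cores are the \emph{sutures}. We collect what we need from \cite[Theorems~1.1 and~4.1, Lemma~2.1, Section~4.3]{FK13}.

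\begin{theorem}[Friedl--Kim]\label{thm:fk}
Let $(M,\g)$ be an irreducible balanced sutured manifold other than $S^1\times D^2$ and $D^3$. If it is certified by a unitary representation, then it is taut. Conversely, if it is taut, then $R_\pm$ are incompressible and have no disc or sphere components, and there is a unitary $\a$ with $H_*^\a(M,R_\pm;\C^k)=0$.
\end{theorem}

The dual of a unitary representation $W$ is its complex conjugate. Hence
\begin{equation}\label{equ:dual}
\dim H_1(M,R_-;W)=\dim H^1(M,R_-;W),
\end{equation}
and we will work with cohomology from now on.

\subsection{Disc systems and blocks}\label{section:blocks}
A \emph{disc system} for $(M,\g)$ is a set of disjoint properly embedded discs $D_1,\dots,D_s$, $s\geq1$, such that $\partial D_i$ meets $\g$ in $2m_i\geq 2$ essential arcs. Its \emph{weight} is $\max_i m_i$. The set $D_i\cap R_-$ consists of $m_i$ arcs, so
\[E_i:=H^1(D_i,D_i\cap R_-;\Q)\]
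has dimension $m_i-1$.

A \emph{block} is an irreducible $3$-manifold $B$ together with a compact subsurface $P\subset\partial B$ and a non-empty set of disjoint discs in $\partial B$, each of which meets $P$ in a non-empty union of arcs of its own boundary. We consider blocks up to homeomorphisms preserving these data. If $M$ is irreducible, then each component $B$ of $M$ cut along a disc system is a block. Here $P=P_B$ is the trace of $R_-$ and the discs are the copies of the $D_i$. By van Kampen's theorem $\pi_1(B)\to\pi_1(M)$ is injective.

Here are two sources of examples.
\begin{enumerate}
\item Let $F$ be an orientable black checkerboard surface of a connected knot diagram with at least three white regions, and suppose that $F$ has minimal genus. The exterior of $F$ is a taut sutured handlebody, and the white regions cut it into two balls. A region with $c$ corners gives a disc which meets the suture at most $c$ times. This disc does meet the suture, since it is non-separating and $R_\pm$ are incompressible. So if every white region has at most six corners, then Theorem~\ref{handlebodythm} gives a certifying representation to $U(2)$, whatever the genus of the knot.
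\item A disc system that cuts a handlebody into balls lifts to any finite cover with the same weight. Finite covers of a taut sutured handlebody of genus at least two are taut, by \cite{Ga83}. Hence one dimension serves for all of them.
\end{enumerate}

\subsection{Twisted cohomology of blocks}
Let $W$ be a local system on $M$. Its restriction to $D_i$ is trivial, and we write $W_i$ for the space of flat sections over $D_i$. Then
\[H^0(D_i,D_i\cap R_-;W)=0\quad\mbox{and}\quad H^1(D_i,D_i\cap R_-;W)=E_i\otimes W_i.\]
The Mayer--Vietoris sequence therefore gives an exact sequence
\begin{equation}\label{equ:mv}
0\to H^1(M,R_-;W)\to\bigoplus_B H^1(B,P_B;W)\xrightarrow{(p_i-q_i)_i}\bigoplus_i E_i\otimes W_i,
\end{equation}
where $p_i$ and $q_i$ are the restrictions to the two copies of $D_i$.

A \emph{constraint} on a block $B$ is a choice $U$ of a subspace $U_D\subset H^1(D,D\cap P;\Q)$ for each of its discs $D$. For a local system $V$ on $B$ we put
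\[n_B(U;V):=\dim\{c\in H^1(B,P;V)\mid c|_D\in U_D\otimes V_D\mbox{ for every }D\}.\]
This number is additive under direct sums and unchanged by extension of scalars. In particular, if $B$ is a ball, then $n_B(U;V)=\dim V\cdot n_B(U;\Q)$.

A \emph{constraint} on $M$ is a tuple $U=(U_i)$ of subspaces $U_i\subset E_i$. It induces a constraint on each block, by using $U_i$ on both copies of $D_i$. We write $|U|=\sum_i\dim U_i$.

\begin{lemma}\label{lem:lower}
For every local system $W$ and every constraint $U$ on $M$,
\[\sum_B n_B(U;W)-|U|\dim W\leq\dim H^1(M,R_-;W).\]
\end{lemma}

\begin{proof}
The classes that satisfy the constraint form a subspace of the middle term of (\ref{equ:mv}) of dimension $\sum_Bn_B(U;W)$. This subspace is mapped into $\bigoplus_i U_i\otimes W_i$, which has dimension $|U|\dim W$.
\end{proof}

\section{Proof of Theorem \ref{handlebodythm}}\label{section:gluing}

\subsection{Matrix spaces spanned by matrices of small rank}
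Given rational $b\times a$ matrices $A_1,\dots,A_l$ we put
\[\delta:=\max_{N\subset\Q^a}\Big(\dim N-\dim\sum_iA_iN\Big),\]
where $N$ runs over all subspaces. By Fortin and Reutenauer \cite{FR04}, $a-\delta$ is the noncommutative rank of $\sum_i x_iA_i$. In these terms \cite[Theorem~1.1]{Iw26} reads as follows.

\begin{theorem}[Iwamasa]\label{thm:iw}
Suppose that each $A_i$ has rank at most $r$, where $r\geq 1$, and let $n\geq r$. Then for generic complex $n\times n$ matrices $X_1,\dots,X_l$ the nullity of $A(X):=\sum_iA_i\otimes X_i$ is $n\delta$.
\end{theorem}

The case $r=1$ is due to Lov\'asz \cite{Lo89}, and the case of skew-symmetric matrices of rank two to Oki and Soma \cite{OS22}. Since \cite{Iw26} is a recent preprint, we include a proof in the range $n>r(r-1)$. This range is enough for Theorem~\ref{mainthm}, and for Theorem~\ref{handlebodythm} with $k>(m-1)(m-2)$. The use of a division algebra to round ranks is taken from \cite{IQS17}.

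\begin{proof}[Proof for $n>r(r-1)$]
The nullity is clearly at least $n\delta$. Let $\Delta$ be a central division algebra of degree $n$ over $\Q$, with basis $(d_t)$. Let $L=\Q(\xi_{it})$ be a field of rational functions and put $X_i=\sum_t\xi_{it}d_t$. As $L$ is purely transcendental, $\Delta_L=\Delta\otimes L$ is a division ring. The kernel $K\subset\Delta_L^a$ of $A(X)$ is a right $\Delta_L$-vector space, say of dimension $\kappa$. Over $\overline\Q$ the $X_i$ become generic $n\times n$ matrices. So the generic nullity is $n\kappa$, and we must show that $\kappa\leq\delta$.

Write $A_i=B_iC_i$ with rational matrices $B_i$ and $C_i$ of sizes $b\times r$ and $r\times a$. Let $T_i$ be the space of row vectors $\lambda\in L^r$ with $\lambda C_iK=0$.

\begin{claim}
Each $T_i$ has a basis of rational vectors.
\end{claim}

Let $\lambda$ be a member of the reduced echelon basis of $T_i$. We fix $j$ and show that $\lambda$ does not involve the variables $\xi_{jt}$. Let $X'$, $K'$, $T_i'$ and $\lambda'$ be obtained by replacing these variables by new ones $\xi'_{jt}$. Let $\widehat A(\,\cdot\,)$ be the matrix $A(\,\cdot\,)$ with the extra row $\lambda C_i$, where $\lambda$ is kept fixed. We compute nullities after splitting $\Delta$. Thus $\widehat A(X)$ has nullity $n\kappa$.

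Put $L_0=\overline\Q(\xi_{ut}: u\neq j)$. One entry of $\lambda$ equals $1$, so $L_0(\lambda)$ has transcendence degree at most $r-1$ over $L_0$. Hence some $n^2-r+1$ entries of the matrix $X_j$ are algebraically independent over $L_0(\lambda)$. Replace the remaining entries by new variables and call the resulting tuple $X''$. Then $X_j''-X_j$ has rank at most $r-1$, so $\widehat A(X'')-\widehat A(X)$ has rank at most $r(r-1)<n$.

Both $X_j''$ and $X_j'$ are generic over $L_0(\lambda)$. So $\widehat A(X')$ has the same nullity as $\widehat A(X'')$, and this nullity exceeds $n\kappa-n$. It is also a multiple of $n$, because $\widehat A(X')$ has entries in the division ring $\Delta\otimes L(\xi'_{jt})$. It is therefore at least $n\kappa$, which is the nullity of $A(X')$. This means that $\lambda C_iK'=0$, so $\lambda$ lies in the span of $T_i'$. Comparing the entries at the pivots gives $\lambda=\lambda'$. The claim follows.

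Let $N\subset\Q^a$ be the common kernel of the $\lambda C_i$, for all $i$ and all $\lambda\in T_i$. By the claim, $K\subset N\otimes\Delta_L$. Let $h\in\Delta_L^b$ be a row vector that annihilates $A(X)(N\otimes\Delta_L)$, and let $v\in K$. We differentiate $A(X)v=0$ with respect to $\xi_{it}$ and multiply by $h$. The derivative of $v$ lies in $N\otimes\Delta_L$, so we obtain
\[\sum_{u=1}^r(hB_i)_u\,d_t\,(C_iv)_u=0\quad\mbox{for all }t.\]
Since $\Delta_L\otimes_L\Delta_L^{\rm op}\cong\operatorname{End}_L(\Delta_L)$, it follows that $\sum_u(hB_i)_u\otimes(C_iv)_u=0$.

Thus every $L$-linear functional on $\Delta_L$, applied entrywise, takes $hB_i$ to an element of $T_i$. These elements annihilate $C_iN$, and so $hA_iN=0$. As this holds for every such $h$, the map $A(X)$ sends $N\otimes\Delta_L$ onto $(\sum_iA_iN)\otimes\Delta_L$. Therefore $\kappa=\dim N-\dim\sum_iA_iN\leq\delta$.
\end{proof}

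\subsection{Gluing local systems along discs}
The next proposition is a converse to Lemma~\ref{lem:lower}. It is important that only rational constraints occur in it.

\begin{proposition}\label{prop:glue}
Let $(M,\g)$ be an irreducible sutured manifold with a disc system of weight at most $m$, where $m\geq2$. For each block $B$ let $V_B$ be a rational representation of $\pi_1(B)$ with finite image, all of the same dimension $d$. Put
\[e:=\max_U\Big(\sum_Bn_B(U;V_B)-d\,|U|\Big),\]
where $U$ runs over the constraints on $M$. Then for each $n\geq m-1$ there is a unitary local system $W$ on $M$ of dimension $dn$ with $\dim H^1(M,R_-;W)\leq ne$.
\end{proposition}

\begin{proof}
Over each copy of each disc we identify the flat sections of $V_B$ with $\Q^d$. Restriction then gives linear maps
\[p_i,q_i\colon\ \mathcal K:=\bigoplus_BH^1(B,P_B;V_B)\to E_i\otimes\Q^d.\]
Let $e_{uv}$ be the $d\times d$ matrix units. We consider all the maps $(1\otimes e_{uv})p_i$ and $(1\otimes e_{uv})q_i$ as maps from $\mathcal K$ to $\bigoplus_iE_i\otimes\Q^d$. Each of them has rank at most $\dim E_i\leq m-1$.

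We first bound the number $\delta$ of this family. Given $N\subset\mathcal K$, let $U_i\subset E_i$ be the smallest subspace with $p_iN+q_iN\subset U_i\otimes\Q^d$. The images of $N$ under our maps span $\bigoplus_iU_i\otimes\Q^d$, which has dimension $d|U|$. Moreover every element of $N$ satisfies the constraint $U$, so $\dim N\leq\sum_Bn_B(U;V_B)$. Hence $\delta\leq e$.

Substituting $n\times n$ matrices as in Theorem~\ref{thm:iw} produces exactly the maps
\[\mathcal K\otimes\C^n\to\bigoplus_iE_i\otimes\C^{dn},\qquad c\mapsto\big((1\otimes Y_i)p_ic-(1\otimes X_i)q_ic\big)_i,\]
where $X_i$ and $Y_i$ are arbitrary $dn\times dn$ matrices. By that theorem the generic nullity is at most $ne$. Generic $Y_i$ are invertible, so we may take $Y_i=1$. The tuples $(X_i)$ for which the nullity is at most $ne$ then form a non-empty Zariski open set.

Since $V_B$ has finite image, $V_B\otimes\C^n$ has an invariant Hermitian metric. The isometries between two Hermitian spaces of equal dimension are Zariski dense among all linear maps. So our open set contains a tuple of isometries. We use it to glue the $V_B\otimes\C^n$ to a unitary local system $W$ on $M$. By (\ref{equ:mv}), the kernel of the above map is $H^1(M,R_-;W)$.
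\end{proof}

\subsection{Proof of Theorem \ref{handlebodythm}}
By Theorem~\ref{thm:fk} and (\ref{equ:dual}) there is a non-zero local system $W_0$ with $H^1(M,R_-;W_0)=0$. All blocks are balls. Dividing the inequality of Lemma~\ref{lem:lower} by $\dim W_0$ therefore gives $\sum_Bn_B(U;\Q)\leq|U|$ for every constraint $U$.

We apply Proposition~\ref{prop:glue} with $V_B=\Q$ and $n=k$. We have just seen that $e\leq0$. So we obtain a $k$-dimensional unitary local system $W$ with $H^1(M,R_-;W)=0$, and by (\ref{equ:dual}) it certifies $(M,\g)$.\qed

\section{Proof of Theorem \ref{mainthm}}\label{section:main}

We will deduce Theorem~\ref{mainthm} from the following statement, which does not assume tautness. Here $b_1^{(2)}$ denotes the first $\ell^2$-Betti number.

\begin{theorem}\label{thm:l2}
Given a finite set $\BB$ of blocks, there exists a $d\geq1$ with the following property. Let $m\geq 2$, and let $(M,\g)$ be an irreducible sutured manifold with a disc system of weight at most $m$ each of whose blocks is a ball or belongs to $\BB$. Then for each $n\geq m-1$ there is a representation $\a\colon\pi_1(M)\to U(dn)$ with
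\[\dim H_1^\a(M,R_-;\C^{dn})\leq dn\cdot b_1^{(2)}(M,R_-).\]
\end{theorem}

\subsection{RFRS groups and $\ell^2$-Betti numbers}
Following Agol \cite{Ag08}, a finitely generated group $G$ is \emph{RFRS} if there is a chain $G=G_0\supset G_1\supset\cdots$ of finite index normal subgroups with trivial intersection such that each $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\Z)/\mbox{torsion}$. The following theorem combines \cite{Ag08,Liu13,PW14,PW18,Wi21}. It is stated in this form in \cite[Theorem~4.3]{FK13}.

\begin{theorem}\label{thm:rfrs}
The fundamental group of an irreducible $3$-manifold with non-empty boundary has a finite index subgroup which is RFRS. In particular it is residually finite.
\end{theorem}

Let $A$ be a matrix over $\Q[G]$ with $a$ columns. For a representation $V$ of $G$ we write $\nul_V(A)$ for the nullity of $A$ acting on $V^a$. We write $\nul^{(2)}(A)$ for the von Neumann dimension of the kernel of $A$ on $\ell^2(G)^a$. We will use the approximation theorem of \cite{Lu94}.

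\begin{theorem}[L\"uck]\label{thm:lueck}
Let $G_0\supset G_1\supset\cdots$ be finite index normal subgroups of a finitely generated group $G$ with trivial intersection. Then for every matrix $A$ over $\Q[G]$,
\[\lim_{i\to\infty}\frac{\nul_{\Q[G/G_i]}(A)}{[G:G_i]}=\nul^{(2)}(A).\]
\end{theorem}

Finally we need the $\ell^2$-version of Theorem~\ref{thm:fk}, which is \cite[Theorem~1.1]{He18}.

\begin{theorem}[Herrmann]\label{thm:he}
Let $(M,\g)$ be an irreducible balanced sutured manifold with infinite fundamental group such that all components of $\g$ and $R_\pm$ are incompressible. Then $(M,\g)$ is taut if and only if all $\ell^2$-Betti numbers of $(M,R_-)$ vanish.
\end{theorem}

\subsection{One representation for all constraints}
By an \emph{affine family} over $G$ we mean a family of matrices $A(\Lambda)=A^0+\sum_{j=1}^l\Lambda_jA^j$, indexed by $\Lambda\in\Q^l$, where the $A^j$ are fixed matrices over $\Q[G]$.

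\begin{proposition}\label{prop:optimal}
Let $G$ be a finitely generated group with a finite index RFRS subgroup, and let $A(\Lambda)$ be an affine family over $G$. Then there is a non-zero rational representation $V$ of $G$ with finite image such that
\[\nul_V(A(\Lambda))\leq\dim V\cdot\nul^{(2)}(A(\Lambda))\quad\mbox{for all }\Lambda\in\Q^l.\]
\end{proposition}

Inducing generic characters along an RFRS chain is an idea that appears in \cite{FV15}, and the associated division rings are central to \cite{Ki20,Ja21}. What we need in addition is a single representation, defined over $\Q$, which works for every member of the family.

\begin{proof}
Let $H\subset G$ have finite index and let $V'$ be a representation of $H$. After choosing coset representatives, the action of $A(\Lambda)$ on $\ind_H^GV'$ is the action on $V'$ of an affine family $A'(\Lambda)$ over $H$. This family does not depend on $V'$, and $\nul^{(2)}(A'(\Lambda))=[G:H]\nul^{(2)}(A(\Lambda))$. So if $V'$ has the required property for $A'$, then $\ind_H^GV'$ has it for $A$. We may therefore assume that $G$ is RFRS, with chain $(G_i)$.

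Put $H_i=H_1(G_i;\Z)/\mbox{torsion}$ and let $K_i$ be the kernel of $G_i\to H_i$. Each $K_i$ is normal in $G$, and $K_{i+1}\subset K_i\subset G_{i+1}$. We have $G/K_0=H_0$, and $K_i/K_{i+1}$ embeds in $H_{i+1}$. So $G/K_i$ is poly-$\Z$ and its group ring is a domain.

Let $\F_i$ be the field of fractions of $\Q[H_i]$. Since $H_i$ is an abelian normal subgroup of $G/K_i$, we can localize to obtain the domain
\[\mathcal D_i=\Q[G/K_i]\otimes_{\Q[H_i]}\F_i.\]
It has finite dimension $[G:G_i]$ as a right $\F_i$-vector space, and so it is a division ring. Let $a$ be the number of columns of $A(\Lambda)$. The kernel of $A(\Lambda)$ on $\mathcal D_i^a$ is a right $\mathcal D_i$-vector space, and we denote its dimension by
\[\nu_i(\Lambda)\in\{0,1,\dots,a\}.\]

In a basis of coset representatives, $A(\Lambda)$ acts on $\mathcal D_i^a$ by a matrix $A_i(\Lambda)$ over $\Q[H_i]$, which is affine in $\Lambda$. Its nullity over $\F_i$ is $[G:G_i]\nu_i(\Lambda)$. Evaluating $A_i(\Lambda)$ at a character $\chi\colon H_i\to\C^*$ gives the action of $A(\Lambda)$ on $\ind_{G_i}^G\chi$. Hence
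\begin{equation}\label{equ:generic}
\nul_{\ind_{G_i}^G\chi}(A(\Lambda))\geq[G:G_i]\,\nu_i(\Lambda).
\end{equation}
Equality holds provided that every non-zero minor of $A_i(\Lambda)$ remains non-zero at $\chi$. For fixed $\Lambda$ this is the case on a dense Zariski open set of characters.

\begin{claim}
We have $\nu_{i+1}(\Lambda)\leq\nu_i(\Lambda)$ for all $i$ and $\Lambda$.
\end{claim}

The group $G_i/G_{i+1}$ is a finite quotient of $H_i$, so its characters $\psi$ are characters of $H_i$. We choose $\chi$ such that equality holds in (\ref{equ:generic}) for all of the finitely many $\chi\psi$. The restriction of $\chi$ to $G_{i+1}$ factors through $H_{i+1}$, and
\[\ind_{G_{i+1}}^G(\chi|_{G_{i+1}})=\bigoplus_\psi\ind_{G_i}^G(\chi\psi).\]
The nullity of $A(\Lambda)$ on the right-hand side is $[G:G_{i+1}]\nu_i(\Lambda)$. The claim now follows from (\ref{equ:generic}) at level $i+1$.

\begin{claim}
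There is an $i$ such that $\nu_i(\Lambda)\leq\nul^{(2)}(A(\Lambda))$ for all $\Lambda\in\Q^l$.
\end{claim}

For $c\in\{0,\dots,a\}$ let $Z_i^c$ be the set of $\Lambda\in\Q^l$ with $\nu_i(\Lambda)\geq c$. This set is defined by the vanishing of the coefficients of certain minors of $A_i(\Lambda)$, so it is Zariski closed. By the previous claim, $Z_0^c\supset Z_1^c\supset\cdots$. Each of these finitely many chains stabilizes, since $\Q^l$ is a noetherian space. As the $\nu_j$ take integer values, there is thus an $i$ with $\nu_j=\nu_i$ for all $j\geq i$. Applying (\ref{equ:generic}) at level $j$ to the trivial character gives
\[\nu_i(\Lambda)=\nu_j(\Lambda)\leq\frac{\nul_{\Q[G/G_j]}(A(\Lambda))}{[G:G_j]}.\]
We let $j$ tend to infinity and apply Theorem~\ref{thm:lueck}. This proves the claim.

We fix this $i$ and identify $H_i$ with $\Z^b$. It remains to find one character which is generic for all rational $\Lambda$. The entries of $A_i(\Lambda)$ are supported in a finite set independent of $\Lambda$. So there is a $t$ such that all minors of all the $A_i(\Lambda)$ are supported in the box $[-t,t]^b$. Put $N=2t+1$, choose a prime $p>N^b+1$ and a primitive $p$-th root of unity $\zeta$, and define
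\[\chi(x_1,\dots,x_b)=\zeta^{\,x_1+x_2N+\dots+x_bN^{b-1}}.\]

The exponent maps the box bijectively to a set of $N^b$ consecutive integers. Hence the value at $\chi$ of a non-zero minor is a power of $\zeta$ times $f(\zeta)$, for a non-zero \emph{rational} polynomial $f$ of degree less than $N^b$. Since $\zeta$ has degree $p-1>N^b$ over $\Q$, this value is non-zero. So equality holds in (\ref{equ:generic}) for this $\chi$ and for every $\Lambda\in\Q^l$.

Let $V$ be the representation $\ind_{G_i}^G\chi$ over $\Q(\zeta)$, regarded as a rational representation. It has finite image and dimension $(p-1)[G:G_i]$. Moreover
\[\nul_V(A(\Lambda))=\dim V\cdot\nu_i(\Lambda)\leq\dim V\cdot\nul^{(2)}(A(\Lambda)).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:l2}}
Let $B$ be a block and put $G=\pi_1(B)$. We begin by expressing the numbers $n_B(U;V)$ through an affine family.

Since $B$ is connected and $P\neq\emptyset$, the pair $(B,P)$ is homotopy equivalent, relative to $P$, to a finite relative CW complex without $0$-cells. Let $a$ be the number of its $1$-cells. For every representation $V$, the group $H^1(B,P;V)$ is then the kernel on $V^a$ of the coboundary matrix $\partial^*$, which has entries in $\Z[G]$.

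Restricting a class to a disc $D$ amounts to evaluating it on paths in $D$ that join one arc of $D\cap P$ to the others. After fixing a lift of $D$ to the universal cover, the restriction is therefore given by a matrix $C_D$ over $\Z[G]$ which does not depend on $V$. For a tuple $\Lambda=(\Lambda_D)$ of square rational matrices, let $A_B(\Lambda)$ be obtained by stacking $\partial^*$ and the $\Lambda_DC_D$. This is an affine family over $G$.

Given a constraint $U$, we choose $\Lambda$ with $\ker\Lambda_D=U_D$ for all $D$. Then
\[n_B(U;V)=\nul_V(A_B(\Lambda))\quad\mbox{for every }V.\]
We define $n_B^{(2)}(U):=\nul^{(2)}(A_B(\Lambda))$. By Theorem~\ref{thm:lueck} this does not depend on the choices.

By Theorem~\ref{thm:rfrs} and Proposition~\ref{prop:optimal}, each $B\in\BB$ has a rational representation $V_B$ with finite image such that
\begin{equation}\label{equ:local}
n_B(U;V_B)\leq\dim V_B\cdot n_B^{(2)}(U)\quad\mbox{for every constraint }U.
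\end{equation}
Passing to direct sums, we arrange that these finitely many representations have the same dimension $d$. If $B$ is a ball, then (\ref{equ:local}) holds for $V_B=\Q^d$. Note that $d$ depends only on $\BB$.

Now let $(M,\g)$ be as in the theorem.

\begin{claim}
Every constraint $U$ on $M$ satisfies
\[\sum_Bn_B^{(2)}(U)-|U|\leq b_1^{(2)}(M,R_-).\]
\end{claim}

By Theorem~\ref{thm:rfrs} the group $\pi=\pi_1(M)$ has a chain of finite index normal subgroups $\pi_j$ with trivial intersection. We apply Lemma~\ref{lem:lower} to $W_j=\Q[\pi/\pi_j]$ and divide by $[\pi:\pi_j]$.

For a block $B$ with $G=\pi_1(B)\subset\pi$, the restriction of $W_j$ to $G$ is a direct sum of copies of $\Q[G/(G\cap\pi_j)]$. The subgroups $G\cap\pi_j$ have trivial intersection. So $n_B(U;W_j)/[\pi:\pi_j]$ tends to $n_B^{(2)}(U)$ by Theorem~\ref{thm:lueck}. By the same theorem, $\dim H^1(M,R_-;W_j)/[\pi:\pi_j]$ tends to $b_1^{(2)}(M,R_-)$. The claim follows.

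By (\ref{equ:local}) and the claim, the number $e$ of Proposition~\ref{prop:glue} is at most $d\cdot b_1^{(2)}(M,R_-)$. That proposition and (\ref{equ:dual}) now give the required representation.\qed

\subsection{Conclusion of the proof of Theorem \ref{mainthm}}
Let $d$ be given by Theorem~\ref{thm:l2}. We put $k=dn$ for any fixed $n\geq m-1$. (If one uses Theorem~\ref{thm:iw} only in the range proved above, one takes $n>(m-1)(m-2)$.) The `if' direction is part of Theorem~\ref{thm:fk}.

Suppose that $(M,\g)$ is taut. By Theorem~\ref{thm:fk} the surfaces $R_\pm$ are incompressible and have no disc components, so the annuli $\g$ are incompressible too. The group $\pi_1(M)$ is infinite, because $M$ is irreducible, has non-empty boundary and is not a ball. Hence $b_1^{(2)}(M,R_-)=0$ by Theorem~\ref{thm:he}. Theorem~\ref{thm:l2} then provides $\a\colon\pi_1(M)\to U(k)$ with $H_1^\a(M,R_-;\C^k)=0$.\qed

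\end{document}
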